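# Optimal Low Stretch Bases for Regular Matroids

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that every regular matroid on $n$ elements, with arbitrary positive lengths, has a distribution over bases in which each element has expected stretch $O(\log n)$. This extends low stretch spanning trees from graphs to all totally unimodular matrices, and the bound is optimal. The proof carries shortest paths and minimum cuts down Seymour's decomposition so that the losses at different levels add rather than multiply.

## 1 Introduction

Let $M$ be a matroid on a set $E$ of $n$ elements with lengths $\ell_e>0$. For a basis $B$ and $e\notin B$, let $C(e)$ be the unique circuit in $B\cup\{e\}$. The *stretch* of $e$ is $\ell(C(e)\setminus e)/\ell_e$, and elements of $B$ have stretch $1$. In a graphic matroid this is the stretch of an edge in a spanning tree. A matroid is *regular* if it is represented by a totally unimodular matrix. Let $\mathrm{stretch}(n)$ be the least $\alpha$ such that every regular matroid on $n$ elements, with any lengths, has a distribution over bases giving each element expected stretch at most $\alpha$.

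For graphs, Alon, Karp, Peleg and West [3] proved a lower bound of $\Omega(\log n)$ and a subpolynomial upper bound. Elkin, Emek, Spielman and Teng [8] obtained the first polylogarithmic bound. It was improved in [1], then to $O(\log n\log\log n)$ in [2], and recently to $O(\log n)$ by Hajiaghayi [11]. Such bounds pass to cographic matroids by the duality of distances and capacities (see [4]).

For regular matroids, the closest result we know is Knauer's logarithmic bound on the basis number [12]. It concerns bases of the cycle space that need not be fundamental. We know of no earlier polylogarithmic bound on $\mathrm{stretch}(n)$, although we have not seen the question posed in print. Our main result determines its order.

**Theorem 1.** $\mathrm{stretch}(n)=\Theta(\log n)$.

We prove a weighted form. Give each element a *capacity* $c_e>0$ and the *volume* $v_e=c_e\ell_e$. Put $\mathrm{vol}(X)=\sum_{e\in X}v_e$, and

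$$\mathrm{cost}(B)=\sum_{e\notin B}c_e\,\ell(C(e)\setminus e),\qquad h(X)=\sum_{e\in X}v_e\log\frac{2\,\mathrm{vol}(X)}{v_e}.$$

Logarithms are to base 2.

**Theorem 2.** *Every regular matroid with positive lengths and capacities has a basis of cost $O(h(E))$.*

For a positive probability vector $p$ on $E$, the choice $c_e=p_e/\ell_e$ gives $h(E)\le\log 2n$. The minimax theorem then yields the upper bound in Theorem 1. The lower bound is that of [3].

**Remark 1.** *Regularity cannot be dropped. In Appendix A we give binary matroids, built by 2-sums from one 8-element matroid, that require stretch $\Omega(n^{0.129})$.*

### 1.1 Techniques

By Seymour's theorem [15], a regular matroid is a tree of graphic, cographic and bounded size pieces, glued along subspaces of dimension at most two. One could solve a piece, replace it by a small gadget, and move to its parent. Even a constant loss per replacement then compounds to a polynomial, and Remark 1 shows that this can really happen.

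**Highways and walls.** We work from the root down. At each subtree we commit to some shortest paths that will belong to the basis (*highways*) and some minimum cuts that will avoid it (*walls*). Passing an exact shortest path down a recursion, to stop errors from accumulating, is an idea of Abraham, Bartal and Neiman [1]. We need it together with its dual. Both kinds of object remain exactly optimal when restricted to a smaller subtree, and at most two are present in any subtree. The main difficulty is to bound the cost of routing a wall along a highway.

**An entropy bound.** Paying $O(\log n)$ per level would give $O(\log^2 n)$. We instead charge a subtree the logarithm of the ratio between its parent's volume and its own, and these charges telescope. This requires Theorem 2 for graphs, which we prove directly. That proof uses the petals of [2] and local growth rates in the manner of [6, 9, 1]. The $O(\log n)$ bound for graphs is not claimed as new.

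### 1.2 Applications

Let $A$ be an $r\times n$ totally unimodular matrix of rank $r$. The entries of $A_B^{-1}A$ are $0,\pm1$, and their support records the fundamental circuits. With unit weights, Theorem 2 shows that $A$ can be *pivoted to a matrix with $O(n\log n)$ nonzero entries*.

For a positive diagonal matrix $W$, take $c_e=W_{ee}=1/\ell_e$. We obtain a *basis preconditioner* with
$$\mathrm{tr}\big((A_BW_BA_B^T)^{-1}AWA^T\big)=O(n\log n).$$
Subset selection for general matrices guarantees $r(n-r+1)$; see [5].

Finally, consider buying a short set of columns that spans given columns, a generalization of Steiner forest (cf. [10]). Draw $B$ once, and buy the expansion in $B$ of each requested column. These expansions are contained in the union of the expansions of an optimal solution, so this *oblivious* rule is $O(\log n)$-competitive in expectation. We do not address running times.

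### 1.3 Structure of the Paper

Section 2 reduces Theorem 2 to matroids whose decomposition tree is a path. Section 3 reduces these to single pieces, and Section 4 treats single pieces. Appendix A contains the example of Remark 1.

## 2 Highways and Walls

We use standard matroid facts from [13]. Elements are vectors in a space $V$ over $GF(2)$, and sets are added by symmetric difference. Write $\Sigma X$ for the sum of $X$ and $\langle X\rangle$ for its span. A *cycle* is a set with sum zero. The *cut* of a linear functional $\varphi$ on $R$ is $\{e\in R:\varphi(e)=1\}$, and a *cocycle* is a cut on the whole ground set.

We write $R/P$ for the image of $R\setminus P$ in $V/\langle P\rangle$, and $R+u$ for $R$ with a new element $u$. The fundamental cocircuit of $f\in B$ is $C^*(f)$. Duality exchanges cycles with cocycles, $\ell$ with $c$, and $B$ with $E\setminus B$. It preserves cost.

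The function $h$ is homogeneous and increasing in each $v_e$. Hence, if $X$ is partitioned into sets $X_i$, and $Y$ has for each $i$ at most four elements, of volume $O(\mathrm{vol}(X_i))$, then
$$h(Y)=O\Big(\sum_i \mathrm{vol}(X_i)\log\frac{2\,\mathrm{vol}(X)}{\mathrm{vol}(X_i)}\Big).\tag{1}$$

We start with the classical length–width inequality.

**Claim 1.** *Let $0\ne u\in\langle R\rangle$ with $R+u$ regular, and let $Q\subseteq R$ be a shortest set with sum $u$. Some functional with $\varphi(u)=1$ has a cut $K$ on $R$ such that $|K\cap Q|=1$ and $c(K)\ell(Q)\le\mathrm{vol}(R)$.*

*Proof.* Apply the max-flow min-cut theorem for regular matroids [14] to the dual of $R+u$. It gives weights $y_K\ge0$ on the cuts with $\varphi(u)=1$, with total $\ell(Q)$ and $\sum_{K\ni e}y_K\le\ell_e$. Every such cut meets $Q$, so those of positive weight meet it exactly once. Also $\sum_Ky_Kc(K)\le\mathrm{vol}(R)$. □

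**Claim 2.** *Suppose that each of $O_1,\dots,O_k$ is a shortest set with its sum in the matroid obtained from $R$ by contracting the earlier ones. Then their union $P$ is independent, and $\ell(Z)\le2^k\ell(Z\setminus P)$ for every cycle $Z$ of $R$. The dual statement also holds.*

*Proof.* The inequality $\ell(O_1)\le\ell(O_1+Z)$ says that $\ell(Z)\le2\ell(Z\setminus O_1)$. Contract $O_1$ and repeat. □

Call a matroid *basic* if, up to loops and parallel elements, it is graphic, cographic, or a minor of $R_{10}$. A *tree of pieces* assigns to each vertex of a tree a basic set of vectors containing $0$, with two requirements. The union of the pieces is regular. For each tree edge, the spans of its two sides meet in a subspace of dimension at most two, the *marker*, which is contained in both adjacent pieces. The following is a form of Seymour's theorem; compare [7].

**Claim 3.** *Every regular matroid has a representation whose elements lie in the pieces of a tree of pieces.*

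*Proof.* By [15], a regular matroid that is not basic is a 1-, 2- or 3-sum of smaller regular matroids. Take trees for the two summands.

In such a tree, the pieces containing a given vector form a subtree. For a triangle $\{a,b,a+b\}$, the three subtrees meet pairwise. Indeed, if a tree edge separated those of $a$ and $b$, with $a+b$ occurring on the side of $b$, then $a$ would lie in its marker. So some piece contains the whole triangle.

Identify the two spaces along the span of the shared elements, and join two pieces containing them. Parallel connections along a point or a triangle preserve regularity. □

A *chain* is a matroid represented in a tree of pieces that is a path. Chains remain chains when a vector of a piece is contracted.

Fix a tree of pieces for $M$, assign each element to one piece, and root the tree. Partition it into heavy paths by always continuing to a child whose subtree has the largest volume. This defines a hierarchy of *nodes*. Each heavy path gives a node $S$, the set of elements in the subtree at its top. The children of $S$ are the single elements on that path, which are leaves, and the nodes of the subtrees hanging off it. Empty nodes are discarded.

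An element $e$ lies in at most $1+\log(\mathrm{vol}(E)/v_e)$ non-leaf nodes. For every node $T$, the space $I_T=\langle T\rangle\cap\langle E\setminus T\rangle$ has dimension at most two, and $T\cup I_T$ is regular.

**Definition 1** (plan). *A* plan *on a node $T$ is a sequence of disjoint subsets of $T$, each labeled a highway or a wall. For a term $O$, let $P$ and $K$ be the unions of the earlier highways and walls, and let $R=T\setminus(P\cup K)$. If $O$ is a highway, we require that*

1. *$O=Z\cap R$ for some cycle $Z$ of $M$ disjoint from $K$;*
2. *$\ell(Z\cap O)\le\ell((Z\cap R)\setminus O)$ for every cycle $Z\subseteq T\setminus K$.*

*For a wall we require the same with cocycles, $c$ and $P$ in place of cycles, $\ell$ and $K$.*

For a whole plan, write $P_T$ and $K_T$ for the unions of its highways and walls, and $R_T$ for the rest of $T$. Its *interface* is $\langle R_T\rangle\cap\langle E\setminus T\rangle$, computed in $V/\langle P_T\rangle$. The plan is *complete* if its interface is zero. The dimension of the interface is the connectivity of $R_T$ in $M/P_T\setminus K_T$, so it is invariant under duality.

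**Claim 4.** *A plan on $T$ has at most two nonempty terms, and intersecting its terms with a child of $T$ gives a plan on that child. Cycles $Z\subseteq T\setminus K_T$ satisfy $\ell(Z)\le4\ell(Z\setminus P_T)$. Cocycles $Z\subseteq T\setminus P_T$ satisfy $c(Z)\le4c(Z\setminus K_T)$.*

*Proof.* The sum of a nonempty highway lies in the current interface by condition 1, and is nonzero there by condition 2. So the highway lowers the dimension of the interface. The same holds for walls by duality. Both conditions survive restriction to a subset. The inequalities follow from condition 2 as in Claim 2. □

The next lemma replaces the undecided part of a node by at most two weighted vectors, its *gadgets*.

**Lemma 5.** *Consider a plan on $T$ with interface $I$ of dimension $d$. Put $R=R_T$ and work in $V/\langle P_T\rangle$. There is a basis $u_1,\dots,u_d$ of $I$, with lengths $\ell_j$ and capacities $c_j$ satisfying $\ell_jc_j\le8\,\mathrm{vol}(R)$, with the following property. For every $J\subseteq\{1,\dots,d\}$, the plan can be completed by appending highways with union $P'$ and walls with union $K'$, so that:*

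- *(a) $P'$ is independent, and $\langle R\rangle=\langle R\setminus K'\rangle\oplus\langle u_j:j\notin J\rangle$.*
- *(b) Each $u_j$ is the sum of a set $Q_j\subseteq R$ with $\ell(Q_j)\le\ell_j$, and $Q_j\subseteq P'$ for $j\in J$.*
- *(c) There are functionals $\varphi_j$ on $\langle R\rangle$ with $\varphi_j(u_i)=\delta_{ij}$, whose cuts $D_j$ satisfy $c(D_j)\le c_j$, and $D_j\subseteq K'$ for $j\notin J$.*

*Proof.* A shortest subset of $R$ with a given sum in $I$ is independent and is a valid highway. A cheapest cut $W$ among functionals with a given restriction to $I$ is a valid wall. Moreover $\langle R\setminus W\rangle+I=\langle R\rangle$, since otherwise adding a functional that vanishes on this sum would make the cut cheaper. Together with Claim 1, this proves the lemma for $d\le1$.

Let $d=2$. Let $P_1,P_2,P_3$ be shortest sets for the three nonzero vectors $u_1,u_2,u_3$ of $I$, in order of increasing length. Take $\{i,j\}=\{1,2\}$ and a set $Y$ with sum $u_j$ in $R/P_i$. For some $Y'\subseteq P_i$, the sets $Y\cup Y'$ and $Y\cup(P_i\setminus Y')$ have sums $u_j$ and $u_3$. Hence
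$$\ell(P_j)+\ell(P_3)\le2\ell(Y)+\ell(P_i),$$
so $\ell(Y)\ge\ell(P_j)/2$. Let $K_j$ be a cheapest cut among functionals that vanish on $P_i$ and equal $1$ on $u_j$. Claim 1 in $R/P_i$ gives $c(K_j)\ell(P_j)\le2\,\mathrm{vol}(R)$.

Set $\ell_j=2\ell(P_j)$ and $c_j=2c(K_j)$. Unless stated otherwise below, $Q_j=P_j$ and $D_j=K_j$.

- If $J=\{i\}$, append $P_i$ and then $K_j$.
- If $J=\{1,2\}$, append $P_1$ and then a shortest set for $u_2$ in $R/P_1$. Their union has length at most $2\ell(P_2)$ and contains a set $Q_2$ with sum $u_2$.
- If $J=\emptyset$, say $c(K_i)\le c(K_j)$. Append a cheapest cut with $\varphi(u_i)=1$ and $\varphi(u_j)=0$, and call it $D_i$. If the interface is still nonzero, it is $\langle u_j\rangle$, and we append a cheapest cut for $u_j$ on what remains. Now (a) holds and $c(K')\le2c(K_j)$. Take $\varphi_j$ to be the coefficient of $u_j$ in (a). □

We prove the following lemma in Section 3.

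**Lemma 6.** *Every weighted chain $G$ has a basis of cost $O(h(G))$.*

**The algorithm.** Call the procedure of Figure 1 on the root $E$ with the empty plan.

> `build`$(S)$, where $S$ has a complete plan:
>
> 1. If $S$ is a leaf $\{e\}$, put $e$ in $B$ when $e\in P_S$, or when $e\in R_S$ and $e\neq0$. Stop.
> 2. Restrict the plan to each child $T$, and take the gadgets of Lemma 5.
> 3. Let $G_S$ consist of the images of all these gadgets in $V/\langle P_S\rangle$. Choose a basis $B_S$ of $G_S$ by Lemma 6.
> 4. Complete the plan of each child $T$, with $J$ indexing its gadgets in $B_S$, and call `build`$(T)$.

Figure 1: the `build` algorithm

To justify step 3, note that every gadget lifts to a vector in a piece of the heavy path of $S$. The space $\langle P_S\rangle$ meets the span of these pieces in a subspace spanned by marker vectors and elements of the pieces. So $G_S$ is a chain.

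### 2.1 Bounding the cost

Put $g(S)=\mathrm{cost}(B_S)+\mathrm{vol}(G_S)$ for non-leaf nodes, and $g(S)=0$ for leaves. Our main lemma says that the levels contribute additively.

**Lemma 7.** *$B$ is a basis of $M$, and $\mathrm{cost}(B)=O\big(\sum_S(g(S)+\mathrm{vol}(S))\big)$.*

Theorem 2 follows, since by Lemma 6 and (1) this is at most a constant times
$$\sum_S\ \sum_{T\text{ child of }S}\mathrm{vol}(T)\Big(1+\log\frac{\mathrm{vol}(S)}{\mathrm{vol}(T)}\Big)\le2h(E).$$

We first show that a fundamental circuit is short once a cycle inside a single child is subtracted from it.

**Claim 8.** *For every node $S$, the set $B\cap R_S$ is a basis of $R_S/P_S$. If $S$ is not a leaf, there are cycles $L_S(e)$ for $e\in R_S\setminus B$, and cocycles $L^*_S(f)$ for $f\in R_S\cap B$, each contained in the child that contains its argument, such that*
$$\sum_ec_e\,\ell\big(C(e)+L_S(e)\big)\le4g(S),\qquad\sum_f\ell_f\,c\big(C^*(f)+L_S^*(f)\big)\le4g(S).\tag{2}$$

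*Proof.* We argue upward from the leaves. For a gadget $x$, use the notation $u_x,Q_x,\varphi_x,D_x$ of Lemma 5. Fix a child $T$, put $R=R_S\cap T$, and work in $V/\langle P_S\cap T\rangle$. By induction and (a), the set $B\cap R$, together with the gadgets of $T$ outside $B_S$, is a basis of $\langle R\rangle$. Call it the *local basis*.

By (b), $B\cap R_S$ spans $B_S$. It therefore spans all gadgets, and hence $R_S/P_S$. Suppose a subset of $B\cap R_S$ sums to zero in $V/\langle P_S\rangle$. Its part in each child sums to an interface vector, which by (a) and (b) is a combination of that child's gadgets in $B_S$. As $B_S$ is independent, each part sums to zero and so is empty. This proves the first assertion.

For $e\in R\setminus B$, a gadget $x\notin B_S$ occurs in the local expansion of $e$ exactly when $e\in D_x$. Take $e$ together with its local expansion, and replace each such $x$ by $Q_x$. The result extends by elements of $P_S\cap T$ to a cycle $L_S(e)\subseteq T\setminus K_S$.

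Let $C_S(x)$ be the fundamental circuit of $x$ in $G_S$. Replacing $x$ instead by $\sum_{y\in C_S(x)\setminus x}Q_y$ gives $C(e)\setminus P_S$. Thus
$$\big(C(e)+L_S(e)\big)\setminus P_S=\sum_{x\notin B_S:\ e\in D_x}\ \sum_{y\in C_S(x)}Q_y .$$
The lengths of these sets, weighted by $c_e$, sum to at most $g(S)$. The cycle $C(e)+L_S(e)$ lies in $S\setminus K_S$, so Claim 4 gives the first inequality.

For $f\in R\cap B$, let $\psi_f$ be the coefficient of $f$ in the basis $B\cap R_S$. By completeness it extends to a functional that vanishes on $P_S$ and $E\setminus S$. Its cut is then $C^*(f)$.

In each child, consider $\psi_f+\sum_x\psi_f(u_x)\varphi_x$, summing over the gadgets of that child. In children other than $T$, this functional vanishes on the local basis. In $T$ it vanishes on the interface, so it extends to a functional whose cut is a cocycle $L_S^*(f)\subseteq T\setminus P_S$. Thus
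$$\big(C^*(f)+L_S^*(f)\big)\setminus K_S=\sum_x\psi_f(u_x)D_x .$$
By (b), the total length of the elements $f$ with $\psi_f(u_x)=1$ is at most the length of the expansion of $x$ in $B_S$. So the capacities of these sets, weighted by $\ell_f$, sum to at most $g(S)$. Claim 4 gives the second inequality. □

The next claim handles the node at which a wall parts from an older highway. For $z\in\langle T\rangle$, let $b(z)\in I_T$ be the sum of the part outside $T$ of the expansion of $z$ in $B$. Let $\mathrm{dist}_T(u)$ be the least length of a subset of $T$ with sum $u$.

**Claim 9.** *Let $T$ be a child of $S$ with $P_S\cap T=\emptyset$. Suppose the first nonempty term of its plan is a wall $W$. Then*
$$\sum_{e\in W}c_e\,\mathrm{dist}_T(b(e))=O\Big(\mathrm{vol}(T)+\sum_{f\in P_T}\ell_f\,c\big(C^*(f)+L_S^*(f)\big)\Big).$$

*Proof.* We treat separately each of the at most three nonzero values $b$ of $b(e)$.

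**Case 1:** $P_T=\emptyset$. By Claim 1, some functional $\theta$ with $\theta(b)=1$ has a cut $D$ on $T$ with $c(D)\,\mathrm{dist}_T(b)\le\mathrm{vol}(T)$. Let $D'$ be the cut of $z\mapsto\theta(b(z))$ on $T$.

The map $b(\cdot)$ vanishes on $R_T$, and by completeness it is the identity on $I_T$. So $D'\subseteq K_T$, and $D+D'$ is a cocycle of $M$ inside $T$. Claim 4 gives $c(D')\le5c(D)$. This suffices, since $D'$ contains every $e\in W$ with $b(e)=b$.

**Case 2:** The plan consists of $W$ followed by a highway $Q=P_T$. Put $a=\Sigma Q$, a nonzero vector of $I_T$. Since $Q\subseteq B\cap T$ and $b\in\langle B\setminus T\rangle$, the vectors $a,b$ form a basis of $I_T$.

Let $\kappa_{ij}$ be the least capacity of a cut on $T$ whose functional has value $i$ on $a$ and $j$ on $b$. The functional of $W$ vanishes on $a$ but not on all of $I_T$. So condition 2 gives $c(W)=\kappa_{01}\le\kappa_{10}+\kappa_{11}$.

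If $\kappa_{11}\ge c(W)/2$, Claim 1 gives $c(W)\,\mathrm{dist}_T(b)\le2\,\mathrm{vol}(T)$. Otherwise $\kappa_{10}\ge c(W)/2$, and Claim 1 applied to $a+b$ gives
$$c(W)\,\mathrm{dist}_T(b)\le c(W)\big(\mathrm{dist}_T(a+b)+\ell(Q)\big)\le2\,\mathrm{vol}(T)+2\kappa_{10}\,\ell(Q).$$
For $f\in Q$, the functional of $C^*(f)$ is $1$ on $a$ and $0$ on $b$, while that of $L_S^*(f)$ vanishes on $I_T$. Hence $c(C^*(f)+L_S^*(f))\ge\kappa_{10}$. □

*Proof of Lemma 7.* Claim 8 at the root shows that $B$ is a basis. Its cost is the sum of $c_e\ell_f$ over pairs with $e\notin B$ and $f\in C(e)\cap B$. For such a pair, let $S$ be the lowest node containing both elements. Call the pair *mixed* if $e\in K_S$ and $f\in P_S$, and *ordinary* otherwise.

If $e\notin K_S$ then $f\in C(e)+L_S(e)$. If $f\notin P_S$ then $e\in C^*(f)+L_S^*(f)$. By (2), the ordinary pairs cost at most $8\sum_Sg(S)$.

For a mixed pair, the plan of $S$ has exactly one nonempty highway and one nonempty wall. Suppose the highway comes first. Let $S_0$ be the lowest node with $e\in R_{S_0}$, and let $S_1$ be its child containing $e$. Terms are only ever appended, so the plan of $S_1$ consists of a highway $H\ni f$ followed by a wall containing $e$. It therefore suffices to bound $\sum_ec_e\,\ell(C(e)\cap H)$ over such elements $e$.

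Let $T$ be the first node below $S_1$ that contains $e$ and misses $H$. Let $Y\subseteq T$ be a shortest set with sum $b(e)=\Sigma(C(e)\cap T)$. Put $Y_0=(C(e)+L_{S_0}(e))\cap S_1$. Then
$$Z=L_{S_0}(e)+(C(e)\cap T)+Y=Y_0+\big(C(e)\cap(S_1\setminus T)\big)+Y$$
is a cycle inside $S_1$, and $C(e)\cap H\subseteq Y_0\cup(Z\cap H)$. Since $\ell(Z\cap H)\le\ell(Z\setminus H)$, we get
$$\ell(C(e)\cap H)\le2\ell(Y_0)+\mathrm{dist}_T(b(e))+\ell\big((C(e)\cap S_1)\setminus(T\cup H)\big).$$
Multiply by $c_e$ and sum over $e$. The first term is bounded by (2), and the second by Claim 9 and (2). The third counts only ordinary pairs, because $P_{S'}=H\cap S'$ for every node $S'$ from $S_1$ down to the parent of $T$.

The mixed pairs in which the wall comes first are handled by the same argument in the dual matroid. Plans and (2) are self-dual, so we only need Claim 1 to remain applicable in Claim 9. A nonzero vector of the dual of $I_T$ corresponds to a nonzero functional $\theta$ on $I_T$. The extension of $M^*|T$ by this vector is the dual of $(T/\ker\theta)+b$, where $\theta(b)=1$. That matroid is a minor of $T\cup I_T$, and so is regular. □

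## 3 Chains

We use the following lemma, proved in Section 4.

**Lemma 10.** *Every weighted basic matroid $R$ has a basis of cost $O(h(R))$.*

We replace each piece of a chain by at most four vectors and show that the result is graphic. All pieces are replaced at once, so the constant loss is incurred only once.

**Claim 11.** *Let $R$ be the set of elements of a piece in a chain, let $A$ be the union of its markers, and put $I=\langle R\rangle\cap\langle A\rangle$. There are a basis $B_R$ of $R$ of cost $O(h(R))$, a set $X\subseteq B_R$, and a basis $(u_x)_{x\in X}$ of $I$ with the following property. The expansion $Q_x$ of $u_x$ in $B_R$ meets $X$ only in $x$, and the fundamental cocircuit $D_x$ of $x$ in $R$ satisfies $\ell(Q_x)c(D_x)=O(\mathrm{vol}(R))$.*

*Proof.* Repeatedly contract a shortest set for a vector of $I$ that is not yet spanned. As $\dim I\le4$, Claim 2 gives an independent set $P$ spanning $I$, with
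$$\ell(Z)\le16\,\ell(Z\setminus P)\quad\text{for every cycle $Z$ of $R$.}\tag{3}$$

The coefficient of each $f\in P$ is a functional on $I$. Group the elements with the same nonzero functional into *segments*; there are at most 15. Choose segments $s_1,\dots,s_d$ greedily, longest first, whose functionals form a basis of $I^*$. Let $u_1,\dots,u_d$ be the dual basis. By the greedy choice, every segment in the expansion of $u_j$ has length at most $\ell(s_j)$. So this expansion has length at most $15\ell(s_j)$.

Contract $P\setminus s_j$. The spans of $R$ and $A$ now meet in $\langle u_j\rangle$. Take a minimal subset of $A$ with sum $u_j$ and contract all but one of its members. This shows that $R/(P\setminus s_j)+u_j$ is regular.

If the lengths on $s_j$ are divided by 16, then (3) shows that $s_j$ is a shortest set for $u_j$ in this matroid. Claim 1 gives a cocycle $K_j$ of $R$ that meets $P$ in a single element $x_j\in s_j$, with $c(K_j)\ell(s_j)\le16\,\mathrm{vol}(R)$. Put $X=\{x_1,\dots,x_d\}$ and $u_{x_j}=u_j$.

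Let $N=R/P$. For $j=1,\dots,d$, delete from the current matroid a cheapest set that differs from the surviving part of $K_j\setminus x_j$ by a cocycle. Let $W$ be the union of the deleted sets. By the dual of Claim 2, $N\setminus W$ spans $N$, and $c(Z)\le16\,c(Z\setminus W)$ for every cocycle $Z$ of $N$.

Take a basis of $N\setminus W$ from Lemma 10, and add $P$ to obtain $B_R$. Apply the last inequality to the fundamental cocircuits in $N$, and then (3) to the fundamental circuits in $R$. This gives $\mathrm{cost}(B_R)=O(h(R))$.

By construction, $K_j+Z\subseteq\{x_j\}\cup W$ for some cocycle $Z$ of $N$. This cocycle of $R$ meets $B_R$ exactly in $x_j$, so it is $D_{x_j}$. Since $Z\setminus W\subseteq K_j$, we have $c(D_{x_j})\le17c(K_j)$. □

*Proof of Lemma 6.* Apply Claim 11 to every piece. Let $G'$ consist of all the vectors $u_x$, with lengths $\ell(Q_x)$ and capacities $c(D_x)$. By (1), $h(G')=O(h(G))$.

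We claim that $G'$ is graphic. For one piece, the set $U=A\cup\{u_x:x\in X\}$ is a minor of that piece, obtained by contracting $B_R\setminus X$. So $U$ is basic, of rank at most four.

If $U$ were not graphic, then by Tutte's excluded minor theorem it would have $M^*(K_{3,3})$ as a restriction. A cographic matroid or a minor of $R_{10}$ of rank four has at most nine distinct nonzero vectors. So the nonzero vectors of $U$ would be exactly $M^*(K_{3,3})$, and the two markers would be disjoint triangles in it. The remaining three vectors then form a triangle, contradicting the independence of the $u_x$. Hence $U$ is graphic. Parallel connections of graphic matroids along points and triangles are graphic, so $G'$ is graphic.

Take a basis $B'$ of $G'$ from Lemma 10. Let $B$ consist of all the sets $B_R\setminus X$ and all $x$ with $u_x\in B'$. Then $B$ contains $Q_x$ for $u_x\in B'$, so it spans $G'$ and hence $G$.

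If a subset of $B$ sums to zero, its part in each piece sums to a vector of $I$. That vector is a combination of the piece's members of $B'$, so all parts are empty. Thus $B$ is a basis.

To expand an element in $B$, first expand it in its own $B_R$. Then replace each $x\notin B$ by $Q_x\setminus x$ plus the sets $Q_y$, where $u_y$ runs over the expansion of $u_x$ in $B'$. Therefore
$$\mathrm{cost}(B)\le\sum_R\mathrm{cost}(B_R)+\mathrm{vol}(G')+\mathrm{cost}(B')=O(h(G)).\qquad\square$$

## 4 An Entropy Bound for Graphs

In this section we prove Lemma 10. A minor of $R_{10}$ has rank at most five, so a minimum length basis costs at most five times the volume. The cographic case is dual to the graphic case. We may therefore consider a connected loopless graph. Put $w(z)=\sum_{e\ni z}v_e$ for each vertex $z$. For a vertex set $X$, let $B_X(z,r)$ be the ball in the subgraph induced by $X$.

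A *cluster* is a connected vertex set $X$ with a root $x$ and a shortest path $H$ in $X$ starting at $x$. Let $d$ be the metric on $X$ obtained by halving the lengths on $H$, and call $D_z=d(x,z)$ the *depth* of $z$. Balls and tree distances always use the original lengths. A spanning tree of $X$ is *good* if it contains $H$ and each $z$ is at tree distance at most $4D_z$ from $x$.

We start with the whole graph and $H=\{x\}$, and split clusters in two until all are singletons. The splits are a variant of the petals of [2].

**Claim 12.** *Let $t\in X\setminus\{x\}$ and $\Delta=D_t$. There are a 4-Lipschitz function $F$ on $X$ and a number $A$ such that, for every $s\in[A-\Delta/4,\,A-\Delta/8]$, the set $W_s=\{z:F(z)>s\}$ has the following properties.*

- *(a) $B_X(t,\Delta/40)\subseteq W_s$, and $D_z>\Delta/4$ on $W_s$.*
- *(b) $W_s$ and $X\setminus W_s$ can be made clusters. Depths drop by at least $\Delta/8$ in the first and are unchanged in the second.*
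- *(c) Good trees of these two clusters can be joined by an edge into a good tree of $X$.*

*Proof.* Let $\Pi$ be a $d$-shortest path from $x$ to $t$, and let $q$ be its last vertex on $H$. If $D_q\ge\Delta/2$, put $(\Gamma,A)=(H,\Delta/2)$. Otherwise put $(\Gamma,A)=(\Pi,\Delta)$. Define
$$\mathrm{ex}(p,z)=D_p+d(p,z)-D_z,\qquad F(z)=\max_{p\in\Gamma}\big(\min(D_p,A)-2\,\mathrm{ex}(p,z)\big).$$
Then $F$ is 4-Lipschitz, $F(t)=A$, and $F(z)\le D_z$. This gives (a). It also shows that $\Gamma\cap W_s$ is the part of $\Gamma$ of depth greater than $s$. Let $p_1$ be its first vertex, and let $p_0$ be the preceding vertex of $\Gamma$.

The function $F$ is nondecreasing along $d$-shortest paths leaving $x$. So $X\setminus W_s$, with root $x$ and what remains of $H$, keeps its depths. If $p$ attains the maximum for $z\in W_s$, then every $d$-shortest path from $p$ to $z$ lies in $W_s$. Give $W_s$ the root $p_1$ and the path $\Gamma\cap W_s$, and write $D'_z$ for the new depths.

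**Case 1:** $(\Gamma,A)=(H,\Delta/2)$. Here $\mathrm{ex}(p,z)<\Delta/8<D_{p_1}/2$, so
$$D'_z\le D_z-D_{p_1}+\mathrm{ex}(p,z)\le D_z-D_{p_1}/2.$$
The trees joined by $p_0p_1$ contain $H$, and $z$ is at distance at most $2D_{p_1}+4D'_z\le4D_z$ from $x$.

**Case 2:** $(\Gamma,A)=(\Pi,\Delta)$. We first show that $W_s$ misses $H$. Otherwise some $y\in H$ and $p\in\Pi$ have $D_p>3\Delta/4$ and $\mathrm{ex}(p,y)<\Delta/8$. Walk from $q$ to $p$ along $\Pi$, and then along a $d$-shortest path toward $y$, stopping at the first vertex $q'$ of $H$.

This walk uses no edge of $H$, so its length $L$ is at least $2|D_{q'}-D_q|$. Also $D_q+L-D_{q'}=\mathrm{ex}(p,q')<\Delta/8$. Hence $L<\Delta/4$, which contradicts $L\ge D_p-D_q>\Delta/4$.

So $\Pi\cap W_s$ is a shortest path in the original lengths. Halving it gives
$$D'_z\le(D_p-D_{p_1})/2+d(p,z)<D_z-(D_{p_1}+s)/2.$$
In the joined tree, $z$ is at distance at most $4D_{p_0}+(D_{p_1}-D_{p_0})+4D'_z\le4D_z$ from $x$. □

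For a vertex $z$ in the current cluster $X$, define
$$\Phi(z)=\log w(X)+\int_{1/200}^{200}\log w\big(B_X(z,rD_z)\big)\,\frac{dr}r,$$
and let $\Phi=\sum_zw(z)\Phi(z)$. By Claim 12(b), no $\Phi(z)$ ever increases.

**Claim 13.** *We can choose $t$ and $s$ so that the following holds. Let $\partial$ be the set of edges between $W_s$ and $X\setminus W_s$, and let $u(e)$ be the end of $e\in\partial$ in $W_s$. Then $\sum_{e\in\partial}c_eD_{u(e)}$ is at most a constant times the sum of $\mathrm{vol}(\partial)$ and the drop in $\Phi$.*

*Proof.* Put $\omega=w(X)$ and $\beta(z)=w(B_X(z,D_z/200))$. Call $z$ *heavy* if $\beta(z)\ge0.9\,\omega$. Set $J(z)=1$ if $z$ is heavy, and otherwise $J(z)=1000\log(\omega/\beta(z))$, which exceeds 64. Choose $t\ne x$ minimizing $J(t)/D_t^3$. With $\rho_z=D_z/\Delta$, we have
$$J(z)\ge J(t)\rho_z^3.\tag{4}$$

Call $B_X(t,\Delta/80)$ the *core*. If $t$ is not heavy, put $\tilde w=w$ and $m=\beta(t)$. If $t$ is heavy, let $\tilde w$ be zero on the core and $w$ elsewhere, and put $m=\tilde w(X)>0$. A cut edge with $u(e)$ in the core has length at least $\Delta/80$, so it contributes $O(v_e)$. We disregard such edges.

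**Choosing $s$.** For $k=0,1,2$, let $\mu_k(s)=m+\sum_{z\in W_s}\tilde w(z)\rho_z^k$. On the range of Claim 12,
$$\mu_0\le4\mu_1,\qquad\mu_0\le2^{J(t)+1}m,\qquad\mu_1^2\le\mu_0\mu_2.$$
Start from $s_0=A-\Delta/8$, and set
$$s_{i+1}=s_i-\frac{\Delta\,\mu_0(s_i)}{96\,J(t)\,\mu_1(s_i)}.$$
Stop at the first $i$ with $\mu_1(s_{i+1})\le2\mu_1(s_i)$. Until then $\mu_1(s_i)\ge2^im$. Since $\sum_i\min(4,2^{J(t)+1-i})\le12J(t)$, the steps total at most $\Delta/8$ and we stay in the range. The process stops because $\mu_1$ is bounded.

An edge $e$ is cut for a set of values of $s$ of measure at most $4\ell_e$. By averaging, some $s\in[s_{i+1},s_i]$ satisfies
$$\sum_{e\in\partial}c_eD_{u(e)}\le\frac{4\Delta\,\mu_1(s_{i+1})}{s_i-s_{i+1}}=O\Big(J(t)\frac{\mu_1(s_i)^2}{\mu_0(s_i)}\Big)=O\big(J(t)\mu_2(s)\big).$$

**Paying for the cut.** Write $W=W_s$. It remains to show that $\Phi$ drops by $\Omega(J(t)\mu_2(s))$.

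The depth of $z\in W$ is multiplied by at most $1-\eta_z$, where $\eta_z=1/(8\rho_z)\le1/2$. Let $a(z)$ be the weight of $\{y\in X:D_y\le8D_z\}$. This set lies in $B_X(z,100D_z)$. Shifting the range of integration shows that $\Phi(z)$ drops by at least
$$\log\frac{\omega}{w(W)}+\eta_z\log\frac{a(z)}{\beta(z)}\ \ge\ \eta_z\log\frac{\omega\,a(z)}{w(W)\beta(z)}.\tag{5}$$
Call $z$ *paying* if it is not heavy and the last logarithm is at least $\frac12\log(\omega/\beta(z))$. By (4), $\Phi(z)$ then drops by $\Omega(J(t)\rho_z^2)$.

Suppose $t$ is not heavy. By (4), no vertex of $W$ is heavy. Let $W'$ consist of those $z\in W$ such that at least $95\%$ of the weight of $W$ has depth at most $D_z$. These vertices are paying, since $0.95^2>0.9$. They are the deepest vertices of $W$ and carry at least $5\%$ of its weight. Also $m\le w(W)\le16\sum_Ww(z)\rho_z^2$. Hence $\mu_2(s)=O\big(\sum_{W'}w(z)\rho_z^2\big)$, as required.

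Suppose $t$ is heavy. For $z\in W$ outside the core, the balls defining $\beta(z)$ and $\beta(t)$ are disjoint. So $\beta(z)\le0.1\,\omega$, while $a(z)\ge\beta(t)\ge0.9\,\omega$, and $z$ is paying. For $z\in X\setminus W$, the first term of $\Phi(z)$ drops by at least $\log10$. Together these drops are $\Omega(\mu_2(s))$. □

*Proof of Lemma 10.* Split every cluster as in Claim 13. The resulting spanning tree is good on every cluster. Each edge $e$ is cut exactly once, and its ends are then at tree distance at most $8D_{u(e)}+4\ell_e$. Over the whole process, $\Phi(z)$ drops by $O(\log(2\,\mathrm{vol}(R)/w(z)))$. The cost is therefore
$$O\Big(\mathrm{vol}(R)+\sum_zw(z)\log\frac{2\,\mathrm{vol}(R)}{w(z)}\Big)=O(h(R)),$$
since $w(z)\ge v_e$ for each edge $e$ at $z$. □

## A Binary Matroids with Polynomial Stretch

The binary affine cube $AG(3,2)$ has eight elements, and all its circuits and cocircuits have size four. Let $M_1$ be this matroid with a distinguished element $p$. Obtain $M_{k+1}$ from $M_1$ by 2-summing a copy of $M_k$, along its distinguished element, onto each of the seven other elements.

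Then $M_k$ has $7^k$ elements besides $p$. Every circuit and every cocircuit through $p$ contains $3^k$ of them.

Let $M$ be the 2-sum of two copies of $M_k$ along $p$, with unit lengths, so that $n=2\cdot7^k$. In any basis, the part in one copy spans $p$, by a set $Q$ of $3^k$ elements. The part in the other copy spans a hyperplane of that copy avoiding $p$. The $3^k$ elements outside this hyperplane all have fundamental circuits containing $Q$.

The average stretch of every basis is therefore at least $9^k/n=\Omega(n^{\log_7(9/7)})$, and $\log_7(9/7)>0.129$.
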